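\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}{Assumption}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\epsilon}
\newcommand{\lam}{\lambda}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mU}{\mathcal{U}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\tQ}{\widetilde{Q}}
\newcommand{\hQ}{\widehat{Q}}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title[Non-interacting species on infinite state spaces]{Error bounds for the elimination of non-interacting species on infinite state spaces}
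\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60J27, 60J28, 92C42}
\keywords{Stochastic reaction networks, model reduction, singular perturbation, total variation, complex balance}

\begin{abstract}
Hoessly and Wiuf proved that a stochastic reaction network whose non-interacting species are consumed on a time scale $\eps$ is approximated to order $\eps$ by a reduced network, provided the state space is finite and time is bounded. We remove the finiteness assumption. For arbitrary kinetics, we characterize when the elimination is possible. For mass-action and other polynomially bounded kinetics, the total variation error is at most a constant times $\eps$ times a time-integrated moment of the \emph{reduced} chain. No stability is required of the original chain, which may explode. The order $\eps$ is exact, and the order of the moment is close to optimal. Under a drift condition, the bound holds uniformly in time and for stationary distributions. The finite-time bound covers all complex balanced mass-action networks, and in proving this we settle a conjecture of Hoessly, Wiuf and Xia.
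\end{abstract}

\maketitle

\section{Introduction}

Biochemical systems with few molecules are commonly described by stochastic reaction networks (SRNs), that is, by continuous-time Markov chains (CTMCs) of molecule counts. Many of them contain short-lived species, such as enzyme-substrate complexes or messenger RNA, which one would like to leave out of the model. To justify this, the reactions that consume these species are accelerated, so that the generator becomes
$$Q^\eps=\frac1\eps\tQ+\hQ,$$
and the limit $\eps\to0$ is studied.

Cappelletti and Wiuf \cite{CW} did so for intermediate species. Hoessly and Wiuf \cite{HW} treated the larger class of non-interacting species. They constructed a reduced SRN and showed that it reproduces the distribution of the original SRN up to an error $O(\eps)$ on compact time intervals \cite[Theorem 4.1]{HW}. Their proof uses the expansions of \cite{YZ} and needs a finite closed set of states. They single out the case of infinite state spaces, where rates are unbounded and explosion is possible, as an open problem \cite[\S 6]{HW}.

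Finiteness fails for most open systems. A basic case is the expression of a protein $\mathsf P$ through a short-lived messenger $\mathsf M$,
$$0\to\mathsf M,\qquad \mathsf M\xrightarrow{\kappa_1/\eps}\mathsf M+\mathsf P,\qquad \mathsf M\xrightarrow{\kappa_2/\eps}0,\qquad \mathsf P\to0 .$$
Here the reduced SRN produces $\mathsf P$ in geometric bursts, and even a single burst can reach infinitely many states.

We prove the following.
\begin{itemize}
\item For any kinetics, the non-interacting species disappear in the limit, without the chain escaping to infinity, if and only if the reduced chain has infinite lifetime. The reduced chain is then the limit (Theorem \ref{thm:limit}).
\item For polynomially bounded kinetics, the total variation error on $[0,T]$ is $O(\eps)$ as soon as the reduced chain also has one finite moment, of an explicit order, at one time $T'>T$ (Theorem \ref{thm:main}). This is our main result.
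\item Under a drift condition and an accessibility condition, the error is $O(\eps)$ uniformly on $[0,\infty)$, in a norm that also controls moments (Theorem \ref{thm:unif}).
\end{itemize}
Two facts drive the proofs. The first is an exact identity between the two transition semigroups. The second is that a non-interacting molecule which can be degraded at all can be degraded in a bounded number of steps. As a result, the time that a fast excursion spends in any state is controlled by the law of its end point, and this law is visible in the reduced chain.

After the preliminaries in \S\ref{sec:prel}, we describe the reduced chain and estimate fast excursions in \S\ref{sec:elim}. The approximation theorems are stated in \S\ref{sec:two}. Examples, checkable conditions and counterexamples follow in \S\ref{sec:ex}, and \S\ref{sec:disc} compares the results with the literature. The longer proofs are in the appendices.

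\section{Preliminaries}\label{sec:prel}

\subsection{Notation}
For $x\in\Z^n$, put $|x|=\sum_i|x_i|$, $\br x=1+|x|$ and $v_j(x)=\br x^j$. The constant function is $\one$. A matrix $M$ acts on functions by $Mf(x)=\sum_yM(x,y)f(y)$, and products of functions are pointwise. The letter $C$ denotes finite constants that may change from line to line. Unless a subscript indicates otherwise, they do not depend on $\eps$, on time or on the state.

\subsection{Stochastic reaction networks}
A reaction network (RN) on $n$ species is a countable set $\mR$ of reactions $r\colon y_r\to y_r'$ between complexes $y_r,y_r'\in\Z^n_{\ge0}$. In an SRN, reaction $r$ fires in state $x\in\Z^n_{\ge0}$ with intensity $\lam_r(x)$ and changes the state by $\xi_r=y_r'-y_r$. Mass-action kinetics means $\lam_r(x)=\kappa_r\,x!/(x-y_r)!$ for $x\ge y_r$. As in \cite{HW}, the next assumption is in force throughout.

\begin{assumption}\label{a1}
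We have $\lam_r(x)>0$ if and only if $x\ge y_r$, and $\sum_r\lam_r(x)<\infty$ for all $x$.
\end{assumption}

All CTMCs are minimal: at an explosion they move to a cemetery state, where all functions vanish. A set of states is \emph{closed} if no reaction leads out of it. The quantitative results use the following condition.

\begin{assumption}\label{a2}
The set $\mR$ is finite, and there are $d,d'\ge0$ and $\underline\kappa,\overline\kappa>0$ such that
$$\underline\kappa\br x^{-d'}\le\lam_r(x)\le\overline\kappa\br x^{d}\qquad\text{for all }r\in\mR,\ x\ge y_r.$$
\end{assumption}

For a finite mass-action network, one may take $d=\max_r|y_r|$ and $d'=0$. Michaelis--Menten and Hill kinetics are covered as well.

\section{Elimination of non-interacting species}\label{sec:elim}

\subsection{Fast and slow reactions}
A set $\mU$ of species is \emph{non-interacting} if no complex contains more than one molecule from $\mU$. Let $\mR_\mU$ be the set of reactions with such a molecule in the reactant. We fix a set $\mF\subseteq\mR_\mU$ of \emph{fast} reactions and call the others \emph{slow}. The generators of the fast and the slow reactions are $\tQ$ and $\hQ$. We write $X_\eps$ for the CTMC with generator $Q^\eps=\eps^{-1}\tQ+\hQ$, and $P^\eps_t$ for its transition matrix. Further, put
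$$R(x,x')=\sum_{r\notin\mF\colon\xi_r=x'-x}\lam_r(x),\qquad a=\sum_{r\notin\mF}\lam_r,\qquad \tilde a=\sum_{r\in\mF}\lam_r,$$
so that $\hQ=R-A$ with $A=\operatorname{diag}(a)$.

Let $N_i$ be the set of states with exactly $i$ molecules from $\mU$. No fast reaction can fire in $N_0$. Slow reactions map $N_0$ into $N_0\cup N_1$, and fast reactions map $N_1$ into $N_0\cup N_1$.

\subsection{The reduced chain}
Let $Y$ be the CTMC with generator $\tQ$. The states of $N_0$ are absorbing for $Y$. For $x\in N_0\cup N_1$, $w\in N_0$ and $y\in N_1$, define
$$H(x,w)=\PP_x(Y\text{ reaches }w),\qquad G(x,y)=\EE_x\int_0^\infty 1_{\{Y(s)=y\}}\,ds.$$
All other entries of $H$ and $G$ are zero. On rows indexed by $N_0$, set
$$q=RH,\qquad B=RG.$$

\begin{definition}
The \emph{reduced chain} $X_0$ is the minimal CTMC on $N_0$ with generator $Q^0=q-A$. It jumps from $z$ to $w$ at rate $q(z,w)$ and is killed at rate $a(z)-q\one(z)$. Its transition matrix is $P^0_t$. We call $z\in N_0$ \emph{regular} if $P_t^0\one(z)=1$ for all $t\ge0$.
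\end{definition}

Expanding $H$ as a sum over sequences of fast reactions shows that $q(z,w)$ is the total intensity of the reduced reactions from $z$ to $w$ in \cite[Definition 3.9]{HW}, trivial reactions included. Regularity of $z$ means that $q\one=a$ at all states reachable from $z$ and that there is no explosion. In that case, $X_0$ is the chain of the reduced SRN of \cite{HW}. Assumption 2 of \cite{HW} asks for a finite closed set $E$ with $q\one=a$ on $E\cap N_0$, so it implies regularity.

A state is \emph{blocked} if no sequence of fast reactions leads from it to $N_0$. Following \cite[Appendix B]{HW}, for $z\in N_0$ we let $\mM(z)\subseteq N_0\cup N_1$ be the set of states reachable from $z$ when slow reactions are allowed to fire only in $N_0$. The states that $X_0$ can reach from $z$ are those of $\mM(z)\cap N_0$.

\begin{lemma}\label{lem:block}
If $z$ is regular, then $\mM(z)$ contains no blocked state.
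\end{lemma}

\begin{proof}
Consider a path of the allowed kind from $z$ to a blocked state. Let $w$ be its last state in $N_0$, and $x$ the next state. Then $R(w,x)>0$ and $H\one(x)<1$. Hence $X_0$ can reach $w$ and is killed there at a positive rate.
\end{proof}

\subsection{Fast excursions}
The argument for the next lemma is borrowed from the theory of vector addition systems, see \cite{ABM}.

\begin{lemma}\label{lem:L}
There is an integer $L\ge1$ such that every unblocked state of $N_1$ leads to $N_0$ by at most $L$ fast reactions.
\end{lemma}

\begin{proof}
By Dickson's lemma \cite{Dickson}, a subset of $\Z^n_{\ge0}$ has finitely many minimal elements. For each minimal unblocked state $y_0\in N_1$, choose a fast sequence to $N_0$, and let $L$ bound the lengths. Any unblocked $y\in N_1$ satisfies $y\ge y_0$ for some such $y_0$, and then $y-y_0\in N_0$. By Assumption \ref{a1}, the sequence chosen for $y_0$ can fire from $y$, and it again ends in $N_0$.
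\end{proof}

We fix the least such $L$. Under Assumption \ref{a2}, put
$$k=(L-1)d+Ld',\qquad K=k+2d.$$
For mass-action kinetics, $K=(L+1)d$.

\begin{lemma}\label{lem:green}
Suppose Assumption \ref{a2} holds. Then $G(y,y)\le C\br y^k$ for all unblocked $y\in N_1$. Moreover, if $\mM(z)$ contains no blocked state, then for every $j\ge0$,
$$Gv_j\le C_j\,Hv_{j+k}\ \text{ on }\mM(z),\qquad Bv_j\le C_j\,qv_{j+k}\ \text{ on }\mM(z)\cap N_0.$$
\end{lemma}

\begin{proof}
For each unblocked $y\in N_1$, fix fast reactions $r_1,\dots,r_\ell$, $\ell\le L$, that lead from $y$ through $x_1,\dots,x_{\ell-1}\in N_1$ to a state $\phi(y)\in N_0$. Start $Y$ in $x$. The expected number of firings of $r_1$ in state $y$ is $G(x,y)\lam_{r_1}(y)$. Each firing is followed by $r_2,\dots,r_\ell$ with probability $\prod_{i=2}^\ell\lam_{r_i}(x_{i-1})/\tilde a(x_{i-1})$. The whole sequence ends in absorption at $\phi(y)$, so it is completed at most once. Therefore
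$$G(x,y)\,\lam_{r_1}(y)\prod_{i=2}^\ell\frac{\lam_{r_i}(x_{i-1})}{\tilde a(x_{i-1})}\le H(x,\phi(y)).$$
The states $x_i$ and $\phi(y)$ lie within distance $L\max_r|\xi_r|$ of $y$. Assumption \ref{a2} thus gives
\begin{equation}\label{eq:point}
G(x,y)\le C\br y^kH(x,\phi(y)).
\end{equation}
Taking $x=y$ proves the first claim. Next, $\br y\le C\br{\phi(y)}$, and the fibres of $\phi$ have bounded size. Multiplying \eqref{eq:point} by $\br y^j$ and summing over $y\in\mM(z)\cap N_1$ gives the bound on $Gv_j$. Applying $R$ gives the bound on $Bv_j$.
\end{proof}

\section{Two-scale SRNs}\label{sec:two}

For $z\in N_0$, we measure the error of the reduction by the total variation distance
$$\delta_\eps(t,z)=\sup_{0\le f\le1}\big|P^\eps_tf(z)-P^0_tf(z)\big|.$$
Upper bounds for a random initial state in $N_0$ follow by averaging over $z$.

\subsection{Transient approximation}
The first theorem needs only Assumption \ref{a1}.

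\begin{theorem}\label{thm:limit}
For $z\in N_0$, the following are equivalent.
\begin{itemize}
\item[(a)] The state $z$ is regular.
\item[(b)] For every $t\ge0$, $\PP_z(X_\eps(t)\in N_0)\to1$ as $\eps\to0$. Moreover, for all $T,\eta>0$ there is a finite set of states $\Omega$ with
$$\liminf_{\eps\to0}\PP_z(X_\eps(t)\in\Omega\text{ for all }t\le T)\ge1-\eta.$$
\end{itemize}
If they hold, then $\sup_{t\le T}\delta_\eps(t,z)\to0$ for every $T>0$, and for $t>0$,
\begin{gather}
\delta_\eps(t,z)\le\eps\Big(B\one(z)+\int_0^tP^0_s(Ba+qB\one)(z)\,ds\Big),\label{eq:upper}\\
\liminf_{\eps\to0}\ \eps^{-1}\delta_\eps(t,z)\ge P^0_tB\one(z).\label{eq:lower}
\end{gather}
\end{theorem}

If $\mM(z)$ is finite, so is the right side of \eqref{eq:upper}, and we recover \cite[Theorem 4.1]{HW}. The right side of \eqref{eq:lower} is positive unless no non-interacting molecule can ever be created. Apart from that trivial case, the error is therefore never $o(\eps)$. On an infinite state space, convergence can be slower than any prescribed power of $\eps$ (Example \ref{ex:sharp}). Our main theorem shows that one moment of the reduced chain rules this out.

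\begin{theorem}\label{thm:main}
Suppose Assumption \ref{a2} holds, and let $h>0$. There is a constant $C_h$ such that for all regular $z\in N_0$, all $\eps>0$ and all $T\ge0$,
\begin{equation}\label{eq:main}
\sup_{t\in[0,T]}\delta_\eps(t,z)\le C_h\,\eps\int_0^{T+h}\EE_z\br{X_0(s)}^K\,ds.
\end{equation}
In particular, the left side is $O(\eps)$ if $\EE_z|X_0(T')|^K<\infty$ for some $T'>T$.
\end{theorem}

Both theorems are proved in Appendix \ref{app:main}.

\subsection{Approximation for all times}
If the $K$-th moment of $X_0$ is bounded in time, then \eqref{eq:main} gives an error $O(\eps(1+T))$. The growth in $T$ cannot be removed by any hypothesis on $X_0$ alone (Example \ref{ex:explode}), so we now impose a drift condition on the original SRN.

\begin{assumption}\label{a3}
The set $E$ is non-empty and closed, and contains no blocked state. There are $b,\gamma,\eps_0>0$ and a function $W\ge v_{4(K+n+1)}$ on $E$ such that $Q^\eps W\le b-\gamma W$ on $E$ for all $0<\eps\le\eps_0$.
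\end{assumption}

Put $E_0=E\cap N_0$, $V=\sqrt W$ and $\|\mu\|_V=\sum_xV(x)|\mu(x)|$.

\begin{theorem}\label{thm:unif}
Suppose Assumptions \ref{a2} and \ref{a3} hold. Then all states of $E_0$ are regular.
\begin{itemize}
\item[(a)] Suppose that $X_0$ can reach some state $z_*$ from every state of $E_0$. Then, for all sufficiently small $\eps$,
$$\sup_{t\ge0}\|P^\eps_t(z,\cdot)-P^0_t(z,\cdot)\|_V\le C\eps\,W(z)\qquad\text{for all }z\in E_0.$$
Moreover, $X_\eps$ and $X_0$ have unique stationary distributions $\pi_\eps$ on $E$ and $\pi_0$ on $E_0$, and $\|\pi_\eps-\pi_0\|_V\le C\eps$.
\item[(b)] If $E$ is irreducible and no such $z_*$ exists, then there are $z_1,z_2\in E_0$ with $\sup_t(\delta_\eps(t,z_1)+\delta_\eps(t,z_2))\ge1$ for all $\eps\le\eps_0$.
\end{itemize}
\end{theorem}

The proof is given in Appendix \ref{app:unif}.

\subsection{Time-dependent intensities}
Now let the intensities $\lam_r(t,x)$ depend on $t\ge0$. Define $q_t$ and $B_t$ from the intensities frozen at time $t$, and let $X_0$ have generator $q_t-A_t$. Both chains start at time $0$, and regularity is defined as before. On finite state spaces, this case is treated in \cite[\S4.2]{HW} for intensities with Lipschitz time derivatives. Lipschitz intensities suffice, on any state space.

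\begin{theorem}\label{thm:time}
Suppose Assumptions \ref{a1} and \ref{a2} hold for every $t$, with the same constants, and that $|\lam_r(t,x)-\lam_r(s,x)|\le\overline\kappa\br x^d|t-s|$. Then \eqref{eq:main} holds for all regular $z$, with $K$ replaced by $2K+d'+n$.
\end{theorem}

For the proof, see Appendix \ref{app:time}.

\section{Examples and properties}\label{sec:ex}

\subsection{Two open networks}
Both networks are taken with mass-action kinetics and arbitrary rate constants. Neither is weakly reversible, and the closed sets $E$ below are infinite.

\begin{example}\label{ex:gene}
A gene that is regulated by its own protein is modeled by
\begin{gather*}
\mathsf G+\mathsf P\rightleftharpoons\mathsf G^*,\qquad \mathsf G\to\mathsf G+\mathsf M,\qquad \mathsf G^*\to\mathsf G^*+\mathsf M,\\
\mathsf M\xrightarrow{\kappa_1}\mathsf M+\mathsf P,\qquad \mathsf M\xrightarrow{\kappa_2}0,\qquad \mathsf P\to0.
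\end{gather*}
Let $\mU=\{\mathsf M\}$, $\mF=\mR_\mU$ and $E=\{x_{\mathsf G}+x_{\mathsf G^*}=1\}$. In the reduced SRN, a transcription event adds $j\ge0$ proteins with probability $\kappa_1^j\kappa_2/(\kappa_1+\kappa_2)^{j+1}$.
\end{example}

\begin{example}\label{ex:mm}
Add inflows and outflows to the two-substrate mechanism studied in \cite{HW}:
\begin{gather*}
\mathsf E+\mathsf A\rightleftharpoons\mathsf{EA},\qquad \mathsf{EA}+\mathsf B\rightleftharpoons\mathsf{EAB}\to\mathsf E+\mathsf P+\mathsf Q,\\
0\rightleftharpoons\mathsf A,\qquad 0\rightleftharpoons\mathsf B,\qquad \mathsf P\to0,\qquad\mathsf Q\to0.
\end{gather*}
Let $\mU=\{\mathsf{EA},\mathsf{EAB}\}$ and $\mF=\mR_\mU$, and let $E$ consist of the states with a given total amount of enzyme.
\end{example}

We show next that in both examples the reduction has error $O(\eps)$ uniformly in time, for the distribution and for every polynomial moment.

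\subsection{Checkable conditions}
The two propositions below are proved in Appendix \ref{app:prop}. For $c\in\R^n_{>0}$, let
$$\widetilde\psi(x)=\sum_{r\in\mF}\lam_r(x)(e^{c\cdot\xi_r}-1),\qquad \widehat\psi(x)=\sum_{r\notin\mF}\lam_r(x)(e^{c\cdot\xi_r}-1).$$

\begin{proposition}\label{prop:drift}
Suppose Assumption \ref{a2} holds.
\begin{itemize}
\item[(a)] Suppose that $\mM(z)$ contains no blocked state, that $\widetilde\psi\le0$ on $\mM(z)$, and that $\widehat\psi\le Cv_1$ on $\mM(z)\cap N_0$. Then $z$ is regular, and $\sup_{t\le T}\delta_\eps(t,z)=O(\eps)$ for all $T$.
\item[(b)] Let $E\neq\emptyset$ be closed and without blocked states. Suppose $\widetilde\psi\le0$ on $E$, and $\eps_0^{-1}\widetilde\psi+\widehat\psi\le-\gamma<0$ outside a finite subset of $E$. Then Assumption \ref{a3} holds with $W$ a multiple of $e^{c\cdot x}$.
\end{itemize}
\end{proposition}

For mass-action kinetics, the inequalities in (a) hold if $c\cdot\xi_r\le0$ for all reactions except slow ones with $|y_r|\le1$. They thus hold for any sub-conservative network extended by arbitrary slow reactions of order zero or one.

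In Example \ref{ex:gene}, take $c_{\mathsf G}=c_{\mathsf M}=1$, $c_{\mathsf P}=\theta$ and $c_{\mathsf G^*}=1+\theta$, where $\theta>0$ satisfies $\kappa_1(e^\theta-1)<\kappa_2(1-e^{-1})$. In Example \ref{ex:mm}, take $c_{\mathsf{EA}}=2$, $c_{\mathsf{EAB}}=3$ and all other entries equal to $1$. In both cases $\widetilde\psi\le0$, and $\widetilde\psi+\widehat\psi\to-\infty$ as $|x|\to\infty$ in $E$. No state is blocked, and $X_0$ can always reach the state with only free gene, respectively only free enzyme. Hence Theorem \ref{thm:unif}(a) applies with an exponential weight.

A second class needs no drift condition. A distribution $\pi$ on a closed irreducible set $E$ is \emph{complex balanced} if, for all $x\in E$ and all complexes $y$,
\begin{equation}\label{eq:cb}
\pi(x)\sum_{r\colon y_r=y}\lam_r(x)=\sum_{r\colon y'_r=y}\pi(x-\xi_r)\lam_r(x-\xi_r).
\end{equation}

\begin{proposition}\label{prop:cb}
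Let $\mF=\mR_\mU$, and let $\pi$ be complex balanced on $E$, with $E\cap N_0\ne\emptyset$ and
\begin{equation}\label{eq:flux}
\sum_{x\in E}\sum_{r\in\mR}\pi(x)\lam_r(x)<\infty.
\end{equation}
Then all $z\in E\cap N_0$ are regular and recurrent for $X_0$, and $\pi(\,\cdot\mid N_0)$ is stationary for $X_0$. Consequently, every finite complex balanced mass-action network with $\mF=\mR_\mU$ satisfies
$$\delta_\eps(t,z)\le C_z\,\eps\,(1+t)\qquad\text{for all }z\in N_0,\ t\ge0,\ \eps>0.$$
\end{proposition}

The last statement covers all weakly reversible mass-action networks of deficiency zero. Hoessly, Wiuf and Xia \cite[\S3]{HWX} proved the stationarity of $\pi(\,\cdot\mid N_0)$ under a structural condition, which excludes fast cycles whose net effect is pure production or pure consumption. They conjectured that this condition can be dropped. Proposition \ref{prop:cb} confirms the conjecture under \eqref{eq:flux}, and so for complex balanced mass-action networks. For general kinetics it is false (Example \ref{ex:cb}).

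\subsection{Limits of the approximation}

\begin{example}\label{ex:sharp}
For mass-action kinetics, the order $K=(L+1)d$ in Theorem \ref{thm:main} cannot be replaced by any number below $\nu=(L-1)(d-1)$. Let $L,d\ge2$, $j=d-1$, $\alpha>0$ and $\mU=\{\mathsf U_0,\dots,\mathsf U_L\}$. Take the slow reactions $\mathsf A\to\mathsf U_0$ and $0\to\mathsf U_1$, and the fast reactions
\begin{gather*}
\mathsf U_0+\mathsf S\to\mathsf U_0+2\mathsf S,\qquad \mathsf U_0\xrightarrow{\alpha}0,\\
\mathsf U_1\to\mathsf U_2\to\dots\to\mathsf U_L\to0,\qquad \mathsf U_i+j\mathsf S\to\mathsf U_1+j\mathsf S\quad(2\le i\le L).
\end{gather*}
Unmarked rate constants equal $1$. The state $z=\mathsf A+\mathsf S$ is regular. From $z$, the reduced chain makes one non-trivial jump, to a state with $\Xi$ molecules of $\mathsf S$, where
$$\PP(\Xi>i)=\prod_{l=1}^i\frac{l}{l+\alpha}\sim\Gamma(1+\alpha)\,i^{-\alpha}.$$
So its moments of order less than $\alpha$ are bounded in time.

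With $i\ge j$ molecules of $\mathsf S$ present, a molecule that leaves $\mathsf U_1$ is degraded before returning with probability $(1+i!/(i-j)!)^{-(L-1)}$. This is at most $\eps/2$ for $i\ge i_\eps$, where $i_\eps=O(\eps^{-1/\nu})$. With a positive probability independent of $\eps$, the only slow firings in $[0,3]$ are $\mathsf A\to\mathsf U_0$ in $[0,1]$ and one firing of $0\to\mathsf U_1$ in $[2,3]$. Given this, with probability at least $\PP(\Xi\ge i_\eps)-e^{-\alpha/\eps}$, the molecule $\mathsf U_0$ is gone by time $2$ and leaves at least $i_\eps$ molecules of $\mathsf S$. The second molecule leaves $\mathsf U_1$ on average at most $1/\eps$ times before time $3$, so it then survives with probability at least $1/2$. Hence
$$\liminf_{\eps\to0}\ \eps^{-\alpha/\nu}\,\delta_\eps(3,z)>0.$$
Taking $\alpha$ just below $\nu$ proves the claim. Taking $\alpha$ small shows that regularity alone guarantees no fixed power of $\eps$.
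\end{example}

\begin{example}\label{ex:explode}
Take the slow reactions $0\to\mathsf U\to2\mathsf S\to3\mathsf S$ and the fast reaction $\mathsf U\to0$, with mass-action kinetics and unit rate constants. Started in $0$, the reduced chain is constant, so $\delta_\eps(t,0)\le C\eps(1+t)$. In the original chain, the number of firings of $\mathsf U\to2\mathsf S$ is a Poisson process, with mean at least $\eps(t-\eps)/(1+\eps)$ at time $t$, and the first firing leads to explosion. Thus $X_\eps$ explodes almost surely for every $\eps$, and
$$\delta_\eps(t,0)\ge1-e^{-\eps(t-\eps)/(1+\eps)}.$$
The linear growth in time in \eqref{eq:main} is therefore attained.
\end{example}

\begin{example}\label{ex:cb}
Consider $\mathsf A\to\mathsf U\to\mathsf B\to\mathsf A$ with unit mass-action intensities, together with $\mathsf U\to\mathsf U+\mathsf S$ and $\mathsf U+\mathsf S\to\mathsf U$ with intensities $x_{\mathsf U}(1+x_{\mathsf S})^4$ and $x_{\mathsf U}x_{\mathsf S}^2(1+x_{\mathsf S})^2$. Let $\mU=\{\mathsf U\}$ and $\mF=\mR_\mU$. On $E=\{x_{\mathsf A}+x_{\mathsf U}+x_{\mathsf B}=1\}$, the distribution $\pi(x)\propto(1+x_{\mathsf S})^{-2}$ satisfies \eqref{eq:cb}.

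While $\mathsf U$ is present, $x_{\mathsf S}$ is a birth-death chain with reversible measure $(1+i)^{-2}$ and conductance $(1+i)^2$ between $i$ and $i+1$. The resistances are summable, so this chain is transient. Its reversible measure is finite, so it is explosive \cite[Theorem 3.5.3]{Norris}. With positive probability it explodes before $\mathsf U\to\mathsf B$ fires, and hence $H\one<1$ on $E\cap N_1$.

Now let $z\in E$ contain $\mathsf A$. In the reduced SRN of \cite{HW,HWX}, the probability flow into $z$ under $\pi$ comes from $\mathsf B\to\mathsf A$ alone and equals $\pi(z)$. The flow out of $z$ is $\pi(z)\,q\one(z)<\pi(z)$. Thus $\pi(\,\cdot\mid N_0)$ does not solve the master equation of the reduced SRN.
\end{example}

\section{Earlier work and discussion}\label{sec:disc}

The setting and the reduced SRN are due to Hoessly and Wiuf \cite{HW}. For finite chains, Jia \cite{Jia16} proved convergence in total variation, uniformly in time when the reduced chain is irreducible. Theorem \ref{thm:unif} is a quantitative counterpart on infinite state spaces. Removal of fast states from infinite chains, with an application to bursting, appears in \cite{Jia17}. The convergence statement in Theorem \ref{thm:limit} is obtained by localizing the finite case. The rate of convergence is what requires a new argument.

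Cappelletti and Wiuf \cite{CW} allow unbounded rates and several scales. In their setting, the fate of an intermediate molecule is a finite Markov chain that does not depend on the other species. For non-interacting species it does depend on them and may involve infinitely many states, which is why Lemma \ref{lem:green} is needed. The stationary results in \cite{HWX} concern complex balanced networks, whereas Theorem \ref{thm:unif} needs no explicit stationary distribution. Stationary distributions of singularly perturbed countable chains in discrete time are studied in \cite{AAN}. Enciso and Kim \cite{EK} derive error rates from a moment condition on a reduced system, for a different scaling in which some species are abundant.

The corrector in Lemma \ref{lem:id} is a dual form of the perturbed test function method \cite{Kurtz}, and combining a local error with exponential ergodicity is a standard route to uniform bounds. In \cite{ABM}, paths of bounded length give uniform lower bounds on hitting probabilities for vector addition systems with constant weights. With polynomial weights such lower bounds fail, and the associated almost sure property is undecidable \cite{FHY}. Inequality \eqref{eq:point} is a substitute that survives in that setting.

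The fast rate constants enter the proof of Theorem \ref{thm:main} only through \eqref{eq:point}. Consider mass-action kinetics with $\eps=1$ and fast rate constants anywhere in $[\kappa_-,\kappa_+]$. The same proof gives \eqref{eq:main} with $\eps$ replaced by $\kappa_+^{L-1}\kappa_-^{-L}$ and with $C_h$ independent of the fast constants. This allows unequal fast scales, with a reduced chain that depends on their ratios. We do not prove a general limit theorem for several scales. Nor do we treat reachable blocked states, where by Theorem \ref{thm:limit} the non-interacting species cannot be eliminated in the sense of (b).

\appendix

\section{Proof of Theorems \ref{thm:limit} and \ref{thm:main}}\label{app:main}

\subsection{An identity between the semigroups}
Fix $z\in N_0$ such that $\mM(z)$ contains no blocked state. For a finite set of states $\Omega\ni z$, put $\Omega_i=\Omega\cap\mM(z)\cap N_i$, $i=0,1$. A subscript $\Omega$ on $Q^\eps$, $\tQ$, $\hQ$ or $R$ means restriction to $\Omega\times\Omega$. Let $P^\eps_{\Omega,t}$, $G_\Omega$ and $H_\Omega$ refer to $X_\eps$ and $Y$ killed on leaving $\Omega$. On rows indexed by $\Omega_0$, put
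$$q_\Omega=R_\Omega H_\Omega,\qquad B_\Omega=R_\Omega G_\Omega,\qquad P^0_{\Omega,t}=e^{t(q_\Omega-A)}.$$
The chain $Y$ can leave $\Omega_1$ from each of its states. Hence the block of $\tQ$ on $\Omega_1\times\Omega_1$ is invertible, with inverse $-G_\Omega$, and $H_\Omega=G_\Omega\tQ_\Omega$ on $\Omega_1\times\Omega_0$. Therefore
\begin{equation}\label{eq:poisson}
G_\Omega\tQ_\Omega=H_\Omega-\mathrm{Id}\qquad\text{on the rows }\Omega_0\cup\Omega_1,
\end{equation}
where both sides vanish on the rows $\Omega_0$.

As $\Omega\uparrow\Z^n_{\ge0}$, the matrices $P^\eps_{\Omega,t}$, $G_\Omega$, $H_\Omega$, $q_\Omega$ and $B_\Omega$ increase entrywise to their untruncated versions, because the chains are minimal. The same holds for $P^0_{\Omega,t}$, by expanding it according to the number of jumps.

Define the non-negative matrices
$$D^+=BR+AB,\qquad D^-=BA+qB.$$

\begin{lemma}\label{lem:id}
In row $z$, and with entries in $[0,\infty]$,
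\begin{equation}\label{eq:id}
P^\eps_t+\eps BP^\eps_t+\eps\int_0^tP^0_sD^-P^\eps_{t-s}\,ds
=P^0_t+\eps P^0_tB+\eps\int_0^tP^0_sD^+P^\eps_{t-s}\,ds.
\end{equation}
The same identity holds for the matrices truncated to any finite $\Omega\ni z$.
\end{lemma}

\begin{proof}
We first work with the truncated matrices and drop the subscript. Let $I$ be the $\Omega_0\times\Omega$ block of the identity matrix, and put $J=I+\eps B$. We have $I\tQ=0$, and \eqref{eq:poisson} gives $B\tQ=qI-IR$. Hence
$$JQ^\eps=I\hQ+B\tQ+\eps B\hQ=(q-A)I+\eps B(R-A),$$
that is, $JQ^\eps-Q^0J=\eps(D^+-D^-)$. It follows that
$$\frac{d}{ds}\,P^0_sJP^\eps_{t-s}=-\eps P^0_s(D^+-D^-)P^\eps_{t-s}.$$
Integration over $[0,t]$ gives the truncated identity. Each of its terms is non-negative and increases with $\Omega$, so monotone convergence gives \eqref{eq:id}.
\end{proof}

For finite $\Omega$, the matrices $B_\Omega$ and $D^\pm_\Omega$ are finite and do not depend on $\eps$. Thus
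\begin{equation}\label{eq:finite}
\sup_{t\le T}\sum_x\big|P^\eps_{\Omega,t}(z,x)-P^0_{\Omega,t}(z,x)\big|\le C_{\Omega,T}\,\eps.
\end{equation}

\subsection{Proof of Theorem \ref{thm:limit}}
\emph{Consequences of (a).} By Lemma \ref{lem:block}, the results above apply. Since $P^\eps_t\one\le1=P^0_t\one(z)$, replacing $f$ by $1-f$ shows that
\begin{equation}\label{eq:oneside}
\delta_\eps(t,z)=\sup_{0\le f\le1}\big(P^0_tf(z)-P^\eps_tf(z)\big).
\end{equation}
Apply \eqref{eq:id} to such an $f$, drop the last two terms on the right, and use $P^\eps_sf\le1$. As $D^-\one=Ba+qB\one$, this gives \eqref{eq:upper}.

From \eqref{eq:finite}, \eqref{eq:oneside} and $P^\eps_t\ge P^\eps_{\Omega,t}$, we also get
$$\sup_{t\le T}\delta_\eps(t,z)\le1-P^0_{\Omega,T}\one(z)+C_{\Omega,T}\,\eps.$$
Let $\eps\to0$ and then $\Omega\uparrow\Z^n_{\ge0}$. This proves $\sup_{t\le T}\delta_\eps(t,z)\to0$, and with it the first part of (b). The second part holds because
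\begin{equation}\label{eq:stay}
\PP_z(X_\eps(t)\in\Omega\text{ for all }t\le T)=P^\eps_{\Omega,T}\one(z)\longrightarrow P^0_{\Omega,T}\one(z)\quad\text{as }\eps\to0.
\end{equation}

\emph{The lower bound.} Let $f$ be the indicator of $\Omega_1$. The probability that a slow reaction fires from a state of $\Omega$ within a time $h$ is at most $h\max_\Omega a$. So for $0<h<s$ and $x\in\Omega$,
$$P^\eps_{\Omega,s}f(x)\le\max_{x'\in\Omega}P^\eps_{\Omega,h}f(x')\le h\max_\Omega a+\max_{x'\in\Omega}\PP_{x'}\big(Y(h/\eps)\in\Omega_1\big).$$
The states of $\Omega_1$ are transient for $Y$. Letting $\eps\to0$ and then $h\to0$ shows $P^\eps_{\Omega,s}f\to0$ for every $s>0$. Apply the truncated identity to $f$, note that $P^0_{\Omega,t}f=0$, and divide by $\eps$. Bounded convergence gives
$$\eps^{-1}P^\eps_{\Omega,t}f(z)\longrightarrow P^0_{\Omega,t}B_\Omega f(z)=P^0_{\Omega,t}B_\Omega\one(z).$$
Since $\delta_\eps(t,z)\ge P^\eps_{\Omega,t}f(z)$, we obtain \eqref{eq:lower} on letting $\Omega\uparrow\Z^n_{\ge0}$.

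\emph{(b) implies (a).} Suppose $x\in\mM(z)$ is blocked. Choose a sequence of reactions from $z$ to $x$ in which slow reactions fire only in $N_0$. The probability that $X_\eps$ begins with this sequence and completes it by time $1$ tends to a positive limit, say $3\eta$. Take $\Omega$ from (b) for this $\eta$ and $T=2$, and choose $h\in(0,1]$ with $h\max_\Omega a\le\eta$. With probability at least $\eta-o(1)$, the chain reaches $x$ by time $1$, stays in $\Omega$ until time $2$, and fires no slow reaction during the $h$ time units after reaching $x$. Throughout these $h$ time units it is outside $N_0$. Hence
$$\liminf_{\eps\to0}\int_0^2\PP_z(X_\eps(t)\notin N_0)\,dt\ge\eta h,$$
which contradicts (b) by bounded convergence.

So $\mM(z)$ has no blocked state, and \eqref{eq:stay} is available. For any $T,\eta>0$ and the corresponding set $\Omega$ from (b), it gives $P^0_T\one(z)\ge P^0_{\Omega,T}\one(z)\ge1-\eta$. Thus $z$ is regular. \qed

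\subsection{Proof of Theorem \ref{thm:main}}
The next lemma bounds the flow into a state by the flow out of it.

\begin{lemma}\label{lem:flow}
Let $z$ be regular. For $g\colon N_0\to[0,\infty]$, $t\ge0$ and $h>0$,
$$g(z)+\int_0^tP^0_sqg(z)\,ds\le\int_0^{t+h}P^0_s\big((a+h^{-1})g\big)(z)\,ds.$$
\end{lemma}

\begin{proof}
The forward equation for $P^0_{\Omega,u}$ and monotone convergence give
$$1_{\{z=w\}}+\int_0^u(P^0_sq)(z,w)\,ds=P^0_u(z,w)+\int_0^uP^0_s(z,w)a(w)\,ds.$$
Multiply by $g(w)$, sum over $w$, and average over $u\in[t,t+h]$. The claim follows because both integrals increase with $u$.
\end{proof}

Let $z$ be regular and $t\le T$. By \eqref{eq:upper} and Lemma \ref{lem:flow}, with $g=B\one$ and $h/2$ in place of $h$,
\begin{equation}\label{eq:step1}
\delta_\eps(t,z)\le\eps\int_0^{T+h/2}P^0_s\big((a+2/h)\,B\one+Ba\big)(z)\,ds.
\end{equation}
The inequality $\br w^i\br{w'}^j\le\br w^{i+j}+\br{w'}^{i+j}$ and $q\one\le a\le Cv_d$ imply
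\begin{equation}\label{eq:young}
v_i\cdot qv_j\le Cv_{i+j+d}+qv_{i+j}\qquad(i,j\ge0).
\end{equation}
By Lemma \ref{lem:green} and \eqref{eq:young}, we have on $\mM(z)\cap N_0$
\begin{equation}\label{eq:step2}
(a+2/h)\,B\one+Ba\le C_h(v_d\cdot qv_k+qv_{k+d})\le C_h(v_{k+2d}+qv_{k+d}).
\end{equation}
A second use of Lemma \ref{lem:flow}, now with $g=v_{k+d}$, gives
$$\int_0^{T+h/2}P^0_sqv_{k+d}(z)\,ds\le C_h\int_0^{T+h}P^0_sv_{k+2d}(z)\,ds.$$
Since $K=k+2d$, this proves \eqref{eq:main}.

For the last statement, take $h=T'-T$. For $s\le T'$,
$$P^0_{T'}v_K(z)\ge P^0_{T'-s}(z,z)\,P^0_sv_K(z)\ge e^{-a(z)T'}P^0_sv_K(z),$$
so the integral in \eqref{eq:main} is finite. \qed

\section{Proof of Theorem \ref{thm:unif}}\label{app:unif}

\subsection{Drift conditions}
We use two standard results on countable state spaces.

\emph{Foster--Lyapunov bound} \cite{MT}. Let $Q$ be a conservative generator, and let $W\ge1$ have finite sublevel sets. If $QW\le b_0+b_1W$ with $b_0\ge0$ and $b_1\in\R$, then the chain does not explode, and
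\begin{equation}\label{eq:FL}
P_tW\le e^{b_1t}W+b_0\int_0^te^{b_1s}\,ds.
\end{equation}

\emph{Harris' theorem} \cite{HM}. Let $P$ be a stochastic matrix and $V\ge1$, with $PV\le\theta V+b'$ for some $\theta\in(0,1)$. Suppose that $P(x,x_*)\ge\alpha>0$ whenever $V(x)\le\rho$, for some state $x_*$ and some $\rho>2b'/(1-\theta)$. Then $P$ has a unique invariant distribution $\pi$, and $|P^jf-\pi f|\le Ce^{-\beta j}V$ for all $j\ge0$ and $|f|\le V$. The constants $C,\beta>0$ depend only on $\theta,b',\rho,\alpha$.

\begin{lemma}\label{lem:lyap}
Suppose $\mM(z)$ contains no blocked state. Let $W\ge1$ have finite sublevel sets in $\mM(z)$, with $\tQ W\le0$ on $\mM(z)$ and $\hQ W\le b_0+b_1W$ on $\mM(z)\cap N_0$. Then $z$ is regular and $P^0_t$ satisfies \eqref{eq:FL} at $z$. Moreover, for $x,y\in\mM(z)$,
$$HW(x)\le W(x),\qquad \PP_x(Y\text{ reaches }y)\le W(x)/W(y).$$
\end{lemma}

\begin{proof}
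Along the jump chain of $Y$, the function $W$ is a non-negative supermartingale. This gives the two inequalities, and shows that $Y$ almost surely visits only finitely many states. All states of $\mM(z)\cap N_1$ are transient, so $Y$ is absorbed in $N_0$. Hence $q\one=a$ on $\mM(z)\cap N_0$. On this set $Q^0W=RHW-aW\le\hQ W$, and the Foster--Lyapunov bound applies.
\end{proof}

\subsection{The proof}
\emph{Step 1: moments.} Multiplying the drift inequality by $\eps$ and letting $\eps\to0$ gives $\tQ W\le0$ on $E$. On $E_0$ we have $\hQ W=Q^\eps W\le b-\gamma W$. By Lemma \ref{lem:lyap}, all $z\in E_0$ are regular. By \eqref{eq:FL} and Jensen's inequality, for $0\le\eps\le\eps_0$ the chain $X_\eps$ does not explode, and
\begin{equation}\label{eq:mom}
P^\eps_tW\le e^{-\gamma t}W+b/\gamma,\qquad P^\eps_tV\le e^{-\gamma t/2}V+\sqrt{b/\gamma}.
\end{equation}

\emph{Step 2: the error terms.} We claim that
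\begin{equation}\label{eq:DV}
BV+D^+V+D^-V\le CW\qquad\text{on }E_0.
\end{equation}
The lower bound on $W$ gives $v_d\le W^{1/8}$ and $v_{k+d+n+1}\le W^{1/4}$. Let $x,y\in\mM(z)$ with $z\in E_0$ and $y\in N_1$. By Lemmas \ref{lem:green} and \ref{lem:lyap}, and since $p\le p^{3/4}$ for $p\in[0,1]$,
$$G(x,y)=\PP_x(Y\text{ reaches }y)\,G(y,y)\le C\br y^k\big(W(x)/W(y)\big)^{3/4}.$$
Therefore
$$G(v_dV)(x)\le CW(x)^{3/4}\sum_y\br y^{-n-1}\le CW(x)^{3/4}.$$
Next, $Q^{\eps_0}W\le b$ implies $RW\le(a+\tilde a/\eps_0)W+b\le Cv_dW$ on $E$. For $0<\theta\le1$, H\"older's inequality gives $RW^\theta\le a^{1-\theta}(RW)^\theta\le Cv_dW^\theta$. Since $HW^\theta\le W^\theta$, the same bound holds for $qW^\theta$ on $E_0$. Consequently,
$$BV+BRV+BAV\le CB(v_dV)\le CRW^{3/4}\le CW^{7/8},$$
and then $ABV+qBV\le Cv_dW^{7/8}\le CW$. This proves \eqref{eq:DV}.

\emph{Step 3: mixing, uniformly in $\eps$.} Assume $z_*$ exists. Given $x\in E$, choose a sequence of fast reactions from $x$ to some $w\in E_0$. The probability that $X_\eps$ begins with this sequence and completes it by time $1/2$ has a positive limit. By Theorem \ref{thm:limit}, $P^\eps_s(w,z_*)\to P^0_s(w,z_*)$ uniformly in $s\in[1/2,1]$, and the limit is continuous and positive there. The strong Markov property gives $\liminf_{\eps\to0}P^\eps_1(x,z_*)>0$.

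The sublevel sets of $V$ are finite. So by \eqref{eq:mom}, Harris' theorem applies to $P^\eps_1$ with the same constants for all small $\eps>0$, and also to $P^0_1$ on $E_0$. By uniqueness, the invariant distribution $\pi_\eps$ of $P^\eps_1$ is invariant for every $P^\eps_t$. Using \eqref{eq:mom} for the fractional part of $t$, we obtain for all small $\eps\ge0$
\begin{equation}\label{eq:mix}
|P^\eps_tf-\pi_\eps f|\le Ce^{-\beta t}V\qquad(t\ge0,\ |f|\le V).
\end{equation}

\emph{Step 4: proof of (a).} Let $|f|\le V$ and $g=f-\pi_\eps f$. By \eqref{eq:mom} and \eqref{eq:DV}, every term of \eqref{eq:id} is finite when applied to $V$, so the identity can be applied to $g$. Both semigroups preserve constants. Hence, by \eqref{eq:mix},
\begin{align*}
|P^\eps_tf(z)-P^0_tf(z)|&=|P^\eps_tg(z)-P^0_tg(z)|\\
&\le C\eps\Big(BV+P^0_tBV+\int_0^te^{-\beta(t-s)}P^0_s(D^++D^-)V\,ds\Big)(z).
\end{align*}
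By \eqref{eq:DV} and \eqref{eq:mom}, this is at most $C\eps W(z)$. Letting $t\to\infty$ with $z=z_*$ gives the bound on $\pi_\eps-\pi_0$.

\emph{Step 5: proof of (b).} By \eqref{eq:mom}, the laws $P^0_t(z,\cdot)$, $t\ge0$, are tight, so every $z\in E_0$ leads to a recurrent class of $X_0$. If $z_*$ does not exist, there are at least two such classes. Take $z_1,z_2$ in different ones. Then $P^0_t(z_1,\cdot)$ and $P^0_t(z_2,\cdot)$ have total variation distance $1$ for all $t$. On the other hand, $X_\eps$ is irreducible and, by \eqref{eq:mom}, positive recurrent. So the distance between $P^\eps_t(z_1,\cdot)$ and $P^\eps_t(z_2,\cdot)$ tends to $0$ as $t\to\infty$. The triangle inequality finishes the proof. \qed

\section{Proof of Theorem \ref{thm:time}}\label{app:time}

Reachability does not depend on time. Hence Lemma \ref{lem:block} still holds, and Lemma \ref{lem:green} holds at each time with the same constants. Write $P^\eps_{s,t}$ for the transition matrices, a dot for the time derivative, and $|M|$ for the entrywise absolute value. We omit time indices where possible.

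\emph{Step 1: the derivative of $B$.} For finite $\Omega$, the matrix $B_\Omega$ is locally Lipschitz in time. Almost everywhere,
$$\dot B_\Omega=\dot R_\Omega G_\Omega+R_\Omega G_\Omega\dot MG_\Omega,$$
where $M$ is the block of $\tQ$ on $\Omega_1\times\Omega_1$. The hypotheses give $|\dot\lam_r|\le Cv_{d+d'}\lam_r$. Also, $MG_\Omega\one=-\one$ implies $|M|G_\Omega\one\le2\tilde a\,G_\Omega\one$. With $j=2d+d'$, it follows that
$$|\dot B_\Omega|\one\le Z:=C\big(v_{d+d'}\,B\one+B(v_j\,G\one)\big).$$
By Lemma \ref{lem:green}, for $x\in\mM(z)$,
$$G(v_j\,G\one)(x)\le C\sum_{y,w}G(x,y)H(y,w)\br y^j\br w^k.$$
The terms with $|w|\le|y|$ sum to at most $Gv_{j+k}(x)\le CHv_{j+2k}(x)$. For the other terms we use
$$G(x,y)H(y,w)=G(y,y)\,\PP_x(Y\text{ reaches }y)\,H(y,w)\le C\br y^kH(x,w).$$
At most $\br w^n$ states satisfy $|y|<|w|$, so these terms sum to at most $CHv_l(x)$, where $l=j+2k+n$. Together with \eqref{eq:young}, this gives
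\begin{equation}\label{eq:Z}
Z\le C(v_{l+d}+qv_l)\qquad\text{on }\mM(z)\cap N_0.
\end{equation}

\emph{Step 2: the error.} Work with the truncated matrices and evaluate at $z$. The computation in Lemma \ref{lem:id} now gives
$$\frac d{ds}\,P^0_{0,s}J_sP^\eps_{s,t}=-\eps P^0_{0,s}(D^+_s-D^-_s-\dot B_s)P^\eps_{s,t}.$$
Put $g_s=B_s\one$. For $0\le f\le1$, integration yields
$$P^0_{0,t}f-P^\eps_{0,t}f\le\eps\Big(g_0+\int_0^tP^0_{0,s}(q_sg_s+B_sa_s+Z_s)\,ds\Big).$$
Differentiating $P^0_{0,s}g_s$ and using $|\dot g_s|\le Z_s$ shows
$$g_0+\int_0^uP^0_{0,s}q_sg_s\,ds\le P^0_{0,u}g_u+\int_0^uP^0_{0,s}(a_sg_s+Z_s)\,ds.$$
Average over $u\in[T,T+h/2]$, combine the two inequalities, and let $\Omega\uparrow\Z^n_{\ge0}$. By \eqref{eq:oneside}, we obtain \eqref{eq:step1} with $2Z_s$ added to the function under $P^0_{0,s}$. By \eqref{eq:step2} and \eqref{eq:Z}, that function is then at most $C_h(v_{l+d}+q_sv_l)$. For the time-independent function $v_l$, Lemma \ref{lem:flow} holds with the same proof. This gives \eqref{eq:main} with exponent $l+d\le2K+d'+n$. \qed

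\section{Proof of Propositions \ref{prop:drift} and \ref{prop:cb}}\label{app:prop}

\begin{proof}[Proof of Proposition \ref{prop:drift}]
(a) For $j\ge1$, the function $u\mapsto(j+\log u)^j$ is concave on $[1,\infty)$. Bound it by its tangent at $u=e^{c\cdot x}$. For $W_j(x)=(j+c\cdot x)^j$, this gives
$$\tQ W_j(x)\le j(j+c\cdot x)^{j-1}\widetilde\psi(x),\qquad \hQ W_j(x)\le j(j+c\cdot x)^{j-1}\widehat\psi(x).$$
So $\tQ W_j\le0$ on $\mM(z)$, and $\hQ W_j\le C_jW_j$ on $\mM(z)\cap N_0$. By Lemma \ref{lem:lyap}, $z$ is regular and all moments of $X_0(t)$ are finite. Now apply Theorem \ref{thm:main}.

(b) Let $W$ be a multiple of $e^{c\cdot x}$ that dominates $v_{4(K+n+1)}$. For $\eps\le\eps_0$,
$$Q^\eps W=(\eps^{-1}\widetilde\psi+\widehat\psi)W\le(\eps_0^{-1}\widetilde\psi+\widehat\psi)W.$$
The right side does not depend on $\eps$ and is at most $-\gamma W$ outside a finite set.
\end{proof}

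\begin{proof}[Proof of Proposition \ref{prop:cb}]
Consider the auxiliary chain on $E\cap(N_0\cup N_1)$ that fires only slow reactions in $N_0$ and only fast reactions in $N_1$. Its total rate $\sigma$ equals $a$ on $N_0$ and $\tilde a$ on $N_1$. For $x\in N_0$, sum \eqref{eq:cb} over all complexes. For $x\in N_1$, sum it over the complexes that contain a species of $\mU$. Since $\mF=\mR_\mU$, the left side is $\pi(x)\sigma(x)$ in both cases. The right side collects exactly the slow reactions from $N_0$ into $x$ and the fast reactions from $N_1$ into $x$.

Hence $\pi\sigma$ is an invariant measure for the jump chain of the auxiliary chain, and it is finite by \eqref{eq:flux}. As $\pi>0$ on $E$, every state with $\sigma>0$ is recurrent for that jump chain. Watching it on $N_0$ gives the jump chain of $X_0$. So $X_0$, started in $z\in E\cap N_0$, is either constant, or it is never killed and its jump chain returns to $z$ infinitely often. In both cases $z$ is regular and recurrent.

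On each recurrent class, the restriction of an invariant measure to a subset is invariant for the chain watched on that subset. Therefore
$$\sum_{z\in N_0}\pi(z)q(z,w)=\pi(w)a(w)\qquad(w\in N_0).$$
Since $X_0$ does not explode, $\pi(\,\cdot\mid N_0)$ is stationary. In particular, $P^0_t(z,w)\le\pi(w)/\pi(z)$ for all $t$.

Finally, a complex balanced mass-action network is weakly reversible, so each state lies in a closed irreducible set. That set carries a stationary distribution $\pi(x)\propto\prod_i\theta_i^{x_i}/x_i!$, where $\theta$ is a complex balanced equilibrium \cite{ACK}, and substitution shows that $\pi$ satisfies \eqref{eq:cb}. All moments of $\pi$ are finite. Hence \eqref{eq:flux} holds, and $\sup_tP^0_tv_K(z)\le\pi v_K/\pi(z)<\infty$. Theorem \ref{thm:main} with $h=1$ gives the stated bound.
\end{proof}

\end{document}
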